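\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tri}{\mathbb{T}}
\newcommand{\hex}{\mathbb{H}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\win}{\mathrm{Win}}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title{The filling window of the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the independence complexes of the triangular lattice, whose homology is the space of ground states of a supersymmetric fermion model. Jonsson constructed ground states at all rational fillings between $1/7$ and $1/5$. It remained open whether other fillings occur, and states above $1/5$ were later found numerically on small tori. We prove that no other filling survives in the two-dimensional limit. The main step is a sharp bound on the homological degree for every finite piece of the lattice, obtained by inserting and removing edges at its boundary. We also treat the hypercubic lattices and give a partial result for the hexagonal one.
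\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

The question answered in this paper comes from the work on superfrustration \cite{FS,Jon,HMMSV,GHP,AdaSuper}. In the supersymmetric hard-core model on a graph $G$, the zero-energy states with $k$ fermions form the homology group $\widetilde H_{k-1}(\ind(G))$, where $\ind(G)$ is the complex of independent sets of $G$. We write
$$\spec(G)=\{k:\widetilde H_{k-1}(\ind(G))\neq 0\}$$
for the set of particle numbers at which such states exist. Coefficients are taken in an arbitrary fixed field, so all our vanishing results also hold over $\Z$. If $G$ has $N$ vertices, the ratio $k/N$ is called the \emph{filling}.

The \emph{triangular lattice} $\tri$ has vertex set $\Z^2$, and two vertices are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. We also consider the hypercubic lattices $\Z^d$ and the hexagonal lattice $\hex$. A \emph{torus} is a quotient $L/\Lambda$ of one of these graphs by a group $\Lambda$ of translations of full rank. We denote its number of vertices by $N$ and the length of a shortest nonzero vector of $\Lambda$ by $\ell$. The \emph{window} $\win(L)$ is the set of all limits of fillings $k/N$, $k\in\spec(L/\Lambda)$, along sequences of tori with $\ell\to\infty$. It is a closed set.

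Jonsson \cite{Jon} studied the homology classes which come from induced matchings, called \emph{cross-cycles}. He proved that their fillings on tori are exactly the rational numbers in
$$[1/5,\,1/4]\ \text{ for }\Z^2,\qquad [1/7,\,1/5]\ \text{ for }\tri,\qquad [1/4,\,5/18]\ \text{ for }\hex.$$
Cross-cycles lift to coverings, so each interval is contained in the corresponding window. This leaves the problem of whether there is any homology outside the intervals.

For the square lattice, Huijse and Schoutens \cite{HS} computed the entire homology of a large family of tori. Nothing comparable is available for $\tri$, where the homology grows exponentially with the area and its structure is unknown (see \cite{CC}). Exact results concern narrow tori \cite{HMMSV}. Moreover, Galanakis, Henley and Papanikolaou \cite{GHP} examined periodic clusters of up to $46$ sites and, contrary to expectation, found zero-energy states above filling $1/5$. We show that this is a finite-size effect.

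\begin{theorem}
\label{thm:window}
We have $\win(\tri)=[1/7,\,1/5]$. More precisely, there is a constant $C$ such that:
\begin{itemize}
\item[a)] if $k\in\spec(\tri/\Lambda)$ then $k/N\leq 1/5+C/\ell$,
\item[b)] if $k\in\spec(\tri/\Lambda)$ then $k/N\geq 1/7-C/\ell$,
\item[c)] for every rational $\nu\in(1/7,1/5)$ there is an $\epsilon>0$, and there are tori with arbitrarily large $\ell$, such that $\dim\widetilde H_{\nu N-1}(\ind(\tri/\Lambda))\geq 2^{\epsilon N}$.
\end{itemize}
\end{theorem}

The main result is a). For comparison, Woodroofe's general bound \cite{Woo}, applied to a partition of $\Z^2\setminus2\Z^2$ into triangles, gives $1/4$ in place of $1/5$. Part b) is a variant of the bound of Dao and Schweig \cite{DS} for subgraphs of $\Z^d$. Exponential lower bounds on the total Betti number are due to Jonsson \cite{Jon} and Adamaszek \cite{AdaSuper}, and c) follows by their method.

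Part a) is deduced from an inequality which has no error term and allows arbitrary boundaries and holes. We identify a set of lattice vertices with the subgraph it induces. Let $\mu(W)$ be the number of triangles
$$T(p)=\{p,\ p-(0,1),\ p-(1,1)\},\qquad p\in\Z^2,$$
which meet $W$.

\begin{theorem}
\label{thm:main}
If $W\subset\tri$ is finite and $k\in\spec(W)$, then $5k\leq\mu(W)$.
\end{theorem}

Equality holds for every induced matching. For an $m\times n$ parallelogram the bound reads $k\leq(mn+m+n)/5$. By Hochster's formula it follows that the edge ideal of that graph has regularity $mn/5+O(m+n)$.

The method is taken from Adamaszek's paper on square grids \cite{Ada}. He inserts and removes edges until a small piece of the graph splits off as a suspension, and he controls the recursive erosion of a grid by a numerical invariant of its boundary. We use the same surgery at the one boundary configuration which vertex removals fail to handle. The intermediate graphs are not subgraphs of the lattice, but a suitable order of further edge removals brings us back to it.

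The other lattices need only short additional arguments.

\begin{proposition}
\label{prop:other}
We have:
\begin{itemize}
\item[a)] $\win(\Z^d)=[1/(2d+1),\,1/4]$ for all $d\geq2$,
\item[b)] $[1/4,\,5/18]\subset\win(\hex)\subset[1/4,\,3/10]$.
\end{itemize}
\end{proposition}

We were not able to close the gap in b).

\begin{conjecture}
$\win(\hex)=[1/4,\,5/18]$.
\end{conjecture}

One should not expect cross-cycles to detect the top filling for general reasons. They fail to do so for the line graph of the square grid, whose independence complex is the matching complex $M(P_m\times P_n)$. Here $P_m$ is the path with $m$ vertices.

\begin{proposition}
\label{prop:matching}
The following hold.
\begin{itemize}
\item[a)] $\widetilde H_{k-1}(M(P_{2m}\times P_{4n}))\neq0$ for $k=3mn$, whereas every cross-cycle has $k\leq 8mn/3$.
\item[b)] $\widetilde H_{12}(M(P_3\times P_{12}))\neq0$.
\end{itemize}
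\end{proposition}

Part b) disproves the conjecture of Chauhan, Sharma and Shukla \cite[Conj.~4.1]{CSS} that $M(P_3\times P_n)$ is always homotopy equivalent to a wedge of $(n-1)$-spheres.

Section~\ref{sect:prereq} collects the tools. Theorem~\ref{thm:main} is proved in Section~\ref{sect:main} and Theorem~\ref{thm:window} in Section~\ref{sect:tori}. The two propositions are proved in Sections~\ref{sect:other} and~\ref{sect:example}.

\section{Prerequisites on homology of independence complexes}
\label{sect:prereq}

Graphs in this section are finite and simple. For a vertex $v$, the set $N[v]$ consists of $v$ and its neighbours. For an edge or any other set of vertices $X$ we put $N[X]=\bigcup_{v\in X}N[v]$. The empty graph has $\spec=\{0\}$. A graph with an isolated vertex has $\spec=\emptyset$, because its independence complex is a cone.

We use the following two cofibration sequences, for a vertex $v$ and an edge $e$ of $G$ (see \cite{Mes,AdaSplit} and \cite[Sect.~2]{Ada}):
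\begin{gather*}
\ind(G\setminus N[v])\to\ind(G\setminus v)\to\ind(G),\\
\Sigma\,\ind(G\setminus N[e])\to\ind(G)\to\ind(G-e).
\end{gather*}
Their long exact sequences give the next lemma.

\begin{lemma}
\label{lem:exact}
Let $k\in\spec(G)$.
\begin{itemize}
\item[a)] For every vertex $v$, either $k\in\spec(G\setminus v)$ or $k-1\in\spec(G\setminus N[v])$.
\item[b)] For every edge $e$, either $k\in\spec(G-e)$ or $k-1\in\spec(G\setminus N[e])$.
\end{itemize}
\end{lemma}

Both parts can be iterated. The iteration of b) goes back to Meshulam \cite{Mes}.

\begin{lemma}
\label{lem:iterate}
Let $k\in\spec(G)$.
\begin{itemize}
\item[a)] For every set of vertices $B$ there is an independent set $I\subset B$ such that
$$k-|I|\in\spec\big(G\setminus(B\cup N[I])\big).$$
\item[b)] Let $u_1,\ldots,u_t$ be all the neighbours of a vertex $v$, in any order. Then for some $i$
$$k-1\in\spec\big(G\setminus(N[u_i]\cup\{u_{i+1},\ldots,u_t\})\big).$$
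\end{itemize}
\end{lemma}
\begin{proof}
For a), apply Lemma~\ref{lem:exact}.a) to the vertices of $B$ in turn, skipping those which have already been deleted. The set $I$ consists of the vertices at which the second alternative was taken.

For b), remove the edges $vu_1,\ldots,vu_t$ one by one. At the end $v$ is isolated, so the second alternative of Lemma~\ref{lem:exact}.b) holds at some step $i$. At that step the neighbours of $v$ are $u_i,\ldots,u_t$, so the deleted vertices are those in the statement. They include $v$, hence the earlier edge removals leave no trace in the remaining graph.
\end{proof}

Following \cite{Ada}, we call $G\setminus N[e]$ the \emph{residue graph} of a pair of vertices $e$. If it has an isolated vertex, the second cofibration sequence shows that $e$ can be inserted or removed as an edge without changing the homotopy type of $\ind(G)$. The next lemma is known \cite{Cso,PS}. We prove it by the surgery used in \cite[Thm.~1.1.a)]{Ada}.

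\begin{lemma}
\label{lem:contract}
Let $x,p,q,w$ be an induced path in $G$ such that $p$ and $q$ have degree $2$, and $x$ and $w$ have no common neighbour. Let $G'$ be obtained by contracting this path to a single vertex. Then $\ind(G)\simeq\Sigma\,\ind(G')$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of neighbours of $w$ other than $q$. First insert the edges $xy$ for $y\in Y$. Each time $q$ is isolated in the residue graph. Next remove $xp$, whose residue graph now has $w$ isolated. Finally remove the edges $wy$ for $y\in Y$, whose residue graphs have $p$ isolated.

The result is the disjoint union of $G'$ and the path $p,q,w$. The independence complex of that path is homotopy equivalent to $S^0$, so that of the union is homotopy equivalent to $\ind(G')\ast S^0$.
\end{proof}

To detect nonzero classes we use the observation which underlies cross-cycles.

\begin{lemma}
\label{lem:facet}
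Let $I_1,\ldots,I_r$ be maximal independent sets of size $k$ in $G$. Let $z_1,\ldots,z_r$ be $(k-1)$-cycles of $\ind(G)$ such that $I_i$ has a nonzero coefficient in $z_j$ exactly when $i=j$. Then the homology classes of $z_1,\ldots,z_r$ are linearly independent.
\end{lemma}
\begin{proof}
A maximal face has coefficient zero in every boundary.
\end{proof}

An induced matching $\{v_iw_i\}$ determines a cycle, namely the join of the $0$-cycles $v_i-w_i$. It is a cross-cycle if the ends can be labelled so that $\{v_i\}$ is a maximal independent set.

\section{Proof of Theorem \ref{thm:main}}
\label{sect:main}

We draw the second coordinate increasing downwards, so that $T(p)$ consists of $p$ and its two neighbours in the row above. In this section the word \emph{triangle} always means one of the sets $T(p)$. Each vertex lies in three triangles and each edge lies in exactly one.

Suppose the theorem is false, and let $W$ be a counterexample with the fewest vertices. Fix $k\in\spec(W)$ with $5k>\mu(W)$. Then $W$ is nonempty and has no isolated vertex. From now on neighbourhoods and degrees refer to $W$.

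A set $X\subset W$ \textbf{frees} a triangle if that triangle meets $X$ but not $W\setminus X$. Thus $X$ frees exactly $\mu(W)-\mu(W\setminus X)$ triangles. Since triangles are cliques, $N[u]$ frees all three triangles which contain $u$. A vertex is \textbf{exposed} if it is the only vertex of $W$ in some triangle.

\begin{lemma}
\label{lem:minimal}
The graph $W$ has the following properties.
\begin{itemize}
\item[a)] No set $N[u]$, $u\in W$, frees five or more triangles.
\item[b)] No vertex has two exposed neighbours.
\item[c)] There are no adjacent vertices $u,v$ with $N[v]\subset N[u]$. In particular every vertex has degree at least $2$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $N[u]$ frees at least five triangles. By Lemma~\ref{lem:exact}.a) and the minimality of $W$,
$$5k\leq\mu(W\setminus u)\leq\mu(W)\qquad\text{or}\qquad 5(k-1)\leq\mu(W\setminus N[u])\leq\mu(W)-5.$$
Both are impossible, which proves a).

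An exposed neighbour of $u$ lies alone in some triangle. That triangle is freed by $N[u]$ and does not contain $u$. Two exposed neighbours would therefore bring the count to five, which proves b).

If $N[v]\subset N[u]$, then $N[u]$ frees all five triangles which meet the edge $uv$. This proves c).
\end{proof}

These conditions almost determine $W$ near its top left corner. Write $a_i=(i,0)$, $b_i=(i,1)$ and $c_i=(i,2)$, so that
$$T(b_i)=\{b_i,a_{i-1},a_i\},\qquad T(c_i)=\{c_i,b_{i-1},b_i\}.$$
Translate $W$ so that the leftmost vertex of its top row is $a_1$.

\begin{figure}[h]
$$
\begin{array}{cccccccccc}
 & (a_0) & & \boxed{a_1} & & \boxed{a_2} & & (a_3) & & a_4\\[8pt]
(b_0) & & \boxed{b_1} & & (b_2) & & \boxed{b_3} & & b_4 & \\[8pt]
 & \boxed{c_1} & & \boxed{c_2} & & \boxed{c_3} & & c_4 & & c_5
\end{array}
$$
\caption{The corner of a minimal counterexample. Boxed vertices belong to $W$ and bracketed ones do not. The others are undetermined.}
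\label{fig:corner}
\end{figure}

\begin{lemma}
\label{lem:corner}
The set $W$ contains $a_2,b_1,b_3,c_1,c_2,c_3$ and does not contain $a_3,b_0,b_2$ (see Fig.~\ref{fig:corner}). Moreover, if $b_4\in W$ then $a_4\in W$.
\end{lemma}
\begin{proof}
We refer to the parts of Lemma~\ref{lem:minimal}. Every vertex $a_i$ of $W$ is exposed, because of the triangle $T(a_i)$.

The possible neighbours of $a_1$ are $a_2$, $b_1$ and $b_2$. The last one is adjacent to the other two, so $b_2\notin W$ by c). Since $a_1$ has degree at least $2$, we get $a_2,b_1\in W$.

Both $a_2$ and $b_1$ have the exposed neighbour $a_1$. If $a_3$ were in $W$ it would be exposed, and so would $b_0$, because of $T(b_0)$. Hence $a_3,b_0\notin W$ by b). Now $a_2$ needs a second neighbour, so $b_3\in W$.

By b) applied at $a_1$ and at $a_2$, neither $b_1$ nor $b_3$ is exposed. The triangles $T(c_1)$, $T(c_2)$ and $T(c_3)$ then show that $c_1,c_2,c_3\in W$.

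Finally let $b_4\in W$. By b) applied at $b_3$, the vertex $b_4$ is not exposed, and $T(b_4)$ shows that $a_4\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the induced path $P=\{b_1,a_1,a_2,b_3\}$. Its inner vertices have degree $2$. Outside $P$ the neighbours of $b_1$ are $c_1$ and $c_2$. The neighbours of $b_3$ outside $P$ are $c_3$ and whichever of $b_4,c_4$ belong to $W$. So Lemma~\ref{lem:contract} applies. If $G'$ is obtained by contracting $P$ to a vertex $z$, then $k-1\in\spec(G')$.

Apply Lemma~\ref{lem:iterate}.b) to $z$, listing its neighbours in the order
$$c_1,\quad c_4,\quad c_3,\quad b_4,\quad c_2$$
and omitting those which are not in $W$. Since $G'\setminus z=W\setminus P$, we obtain a vertex $u$ on the list such that
$$k-2\in\spec(W\setminus X),\qquad X=P\cup N[u]\cup\{\text{vertices listed after }u\}.$$

We claim that $X$ frees at least ten triangles. The path $P$ frees the five triangles
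$$T(a_1),\ T(a_2),\ T(b_1),\ T(b_2),\ T(b_3),$$
none of which contains $u$. The set $N[u]$ frees the three triangles which contain $u$. The table gives two more in each case. To check it, recall that $b_1,b_3\in X$ and $b_0,b_2\notin W$.
\begin{center}
\begin{tabular}{c|c|l}
$u$ & further triangles & reason\\ \hline
$c_1$ & $T(c_2),\ T(c_3)$ & $c_2$ and $c_3$ are listed later\\
$c_4$ & $T(c_2),\ T(c_3)$ & $c_2$ and $c_3$ are listed later\\
$c_3$ & $T(c_2),\ T(c_4)$ & $c_2\in N[u]$; if present, $c_4\in N[u]$ and $b_4$ is listed later\\
$b_4$ & $T(c_2),\ T(a_4)$ & $c_2$ is listed later; $a_4\in N[u]$ by Lemma~\ref{lem:corner}\\
$c_2$ & $T(c_1),\ T(c_3)$ & $c_1,c_3\in N[u]$
\end{tabular}
\end{center}
By the minimality of $W$ we conclude that
$$5(k-2)\leq\mu(W\setminus X)\leq\mu(W)-10,$$
which contradicts $5k>\mu(W)$.
\end{proof}

\begin{example}
The set $W=\{a_1,a_2,a_3,b_1,b_4,c_2,c_3,c_4\}$ induces an $8$-cycle and has $\mu(W)=16$. We have $\ind(C_8)\simeq S^2$ by \cite{Koz}, so $\spec(W)=\{3\}$. This is the largest value allowed by Theorem~\ref{thm:main}, although $W$ has no induced matching with three edges.
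\end{example}

\section{Proof of Theorem \ref{thm:window}}
\label{sect:tori}

We start with the lower bound for finite sets (compare \cite{DS}).

\begin{lemma}
\label{lem:lower}
Let $L$ be $\tri$ or $\Z^d$, and let $\Delta$ be its vertex degree. If $W\subset L$ is finite and $k\in\spec(W)$, then $|W|\leq(\Delta+1)k$.
\end{lemma}
\begin{proof}
We use induction on $|W|$, the empty set being trivial. Let $v$ be the lexicographically smallest vertex of $W$, and let $u_1<\cdots<u_t$ be its neighbours in $W$. For $j>i$ the point $u_i-(u_j-v)$ is adjacent to $u_i$ in $L$. It is smaller than $v$, so it is not in $W$. Hence
$$|N[u_i]|+(t-i)\leq\Delta+1.$$
Lemma~\ref{lem:iterate}.b) therefore lowers $k$ by one while deleting at most $\Delta+1$ vertices.
\end{proof}

Next we pass from finite sets to tori. Let $W^+$ be the set of lattice vertices within graph distance $4$ of $W$.

\begin{lemma}
\label{lem:torus}
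Let $L$ be $\tri$, $\Z^d$ or $\hex$. Suppose that $\alpha|W|\leq k\leq\beta|W^+|$ for every finite $W\subset L$ and every $k\in\spec(W)$. Then there is a constant $C$ such that every $k\in\spec(L/\Lambda)$ satisfies
$$\alpha-C/\ell\leq k/N\leq\beta+C/\ell.$$
\end{lemma}
\begin{proof}
We may assume that $\ell$ is large. Let $F$ be the open Voronoi cell of $\Lambda$ at the origin. It is convex, it contains the open ball of radius $\ell/2$, and no two of its points are congruent modulo $\Lambda$. By convexity, the $(c/2)$-neighbourhood of $(1-c/\ell)F$ lies in $F$.

Let $U$ be the set of vertices in $(1-c/\ell)F$, where the constant $c$ is chosen so that $U^+\subset F$. Then $|U^+|\leq N$, and $U$ induces the same graph in the torus as in $L$. For a larger constant $c'$, every period cell of $L$ which meets $(1-c'/\ell)F$ lies in $(1-c/\ell)F$. Comparing volumes gives $|U|\geq N-O(N/\ell)$.

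Apply Lemma~\ref{lem:iterate}.a) to the complement $B$ of $U$ in the torus. We obtain $k-|I|\in\spec(W)$, where $|I|=O(N/\ell)$ and $W=U\setminus N[I]$. Since $|W|\geq N-O(N/\ell)$ and $|W^+|\leq N$, the lemma follows.
\end{proof}

\begin{proof}[Proof of \ref{thm:window}.a) and b)]
If $T(p)$ meets $W$ then $p\in W^+$, so $\mu(W)\leq|W^+|$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:lower}, we can apply Lemma~\ref{lem:torus} with $\alpha=1/7$ and $\beta=1/5$.
\end{proof}

\begin{remark}
For the standard $m\times n$ torus, $m,n\geq3$, one can take $B$ to be the union of one row and one column. Then $|I|\leq(m+n)/2$. The set $W$ is an $(m-1)\times(n-1)$ parallelogram with at most $6|I|$ vertices deleted. This gives the explicit bounds
$$\frac{(m-1)(n-1)}{7}\leq k\leq\frac{mn}{5}+\frac{m+n}{2}.$$
\end{remark}

\begin{proof}[Proof of \ref{thm:window}.c)]
Let $\phi(x,y)=x+2y$. Passing from a vertex to its six neighbours changes $\phi$ by $\pm1,\pm2,\pm3$, and each change occurs once. Consider the following words of lengths $5$, $7$ and $17$:
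$$A=\mathtt{PQooo},\qquad B=\mathtt{PQooooo},\qquad D=\mathtt{QPoooXYoZoooPQooo}.$$
Since $1/7<\nu<1/5$, there are positive integers $a,b,c$ with
$$\nu=\frac{a+b+3c}{q},\qquad q=5a+7b+17c.$$
Label the integers periodically with the word $D^cB^bA^a$, and give each vertex $p$ the label of $\phi(p)$. The labelling descends to the torus $\tri/nq\Z^2$ for every $n\geq 1$. Each position in the word accounts for $N/q$ vertices.

The groups $\mathtt{PQ}$, $\mathtt{QP}$ and $\mathtt{XYoZ}$ are separated by at least three letters $\mathtt{o}$. Hence the vertices not labelled $\mathtt{o}$ induce a disjoint union of edges labelled $\mathtt{P},\mathtt{Q}$ and of $3$-cycles
$$\{p,\ p+(1,0),\ p+(1,1)\}$$
labelled $\mathtt{X},\mathtt{Y},\mathtt{Z}$. There are $\nu N$ components, and $cN/q$ of them are $3$-cycles.

Let $I$ consist of all vertices labelled $\mathtt{P}$, together with one of the vertices $\mathtt{X},\mathtt{Z}$ from each $3$-cycle. We check that $I$ is a maximal independent set. Every position outside the groups $\mathtt{XYoZ}$ is within distance $3$ of a letter $\mathtt{P}$, so the corresponding vertices lie in $N[I]$. The remaining vertices are those of the $3$-cycles and, for each $3$-cycle, the vertex $p+(0,1)$. The latter is adjacent to both $p$ and $p+(1,1)$.

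Match each vertex of $I$ with the vertex labelled $\mathtt{Q}$ or $\mathtt{Y}$ in its component. The resulting cross-cycle contains $I$ and none of the other sets just constructed. Lemma~\ref{lem:facet} gives $2^{cN/q}$ independent classes.
\end{proof}

Since the window is closed, the three parts together give $\win(\tri)=[1/7,1/5]$.

\section{Proof of Proposition \ref{prop:other}}
\label{sect:other}

\begin{proof}[Proof of \ref{prop:other}.a)]
For $2\leq j\leq d$ put $\phi_j(x)=\sum_i\min(i,j)\,x_i$. Let $A\subset\Z$ be a periodic set whose consecutive elements differ by at least $j+2$ and at most $2j+1$. Then $\phi_j^{-1}(A)$ is a maximal independent set, and the edges $\{p,p+e_1\}$ with $\phi_j(p)\in A$ form an induced matching. By Lemma~\ref{lem:facet} the window contains $[1/(2j+1),1/(j+2)]$. These intervals cover $[1/(2d+1),1/4]$.

For the opposite inclusion we use Lemma~\ref{lem:torus}. The lower bound is Lemma~\ref{lem:lower}. For the upper bound we quote a theorem of Woodroofe \cite{Woo}, which rests on \cite{KM}: if the edges of $G$ are covered by $s$ subgraphs with chordal complements, then $k\leq s$ for all $k\in\spec(G)$.

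For each $p$ with $\phi_2(p)\equiv0\pmod4$, let $G_p$ consist of all edges at $p$, all edges at $p+e_1$, and the edge $\{p+e_2,\,p+e_1+e_2\}$. These graphs cover all edges of $\Z^d$. Indeed, an edge whose ends both have $\phi_2\equiv2$ or $3$ is of the last kind. Each $G_p$ is bipartite and has no induced matching with two edges, so its complement is chordal. The same holds after restriction to a finite set $W$.

If $G_p$ has an edge inside $W$, then $W^+$ contains $p,\,p+e_1,\,p+2e_1,\,p+3e_1$. These quadruples are disjoint for different $p$. Hence $k\leq|W^+|/4$ for all $k\in\spec(W)$.
\end{proof}

\begin{proof}[Proof of \ref{prop:other}.b)]
The first inclusion is Jonsson's. For the second, draw $\hex$ as a brick wall. Its rows are horizontal paths, and the third edges of the vertices along a row point alternately up and down.

Suppose a finite nonempty $W\subset\hex$ has minimum degree at least $2$. Let $p_1$ be the leftmost vertex of its top row, and let $p_2,p_3,p_4$ be the next lattice vertices to the right. Then $p_1$ has degree $2$ and its third edge points down. So the third edges of $p_2$ and $p_4$ point up. It follows that $p_2,p_3\in W$, that $p_2$ has degree $2$, and that $p_4$ has degree $2$ if it belongs to $W$.

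We show by induction that $|W|\leq4k$ for $k\in\spec(W)$. Apply Lemma~\ref{lem:iterate}.b) to a vertex of degree $1$ if there is one. Otherwise apply it to $p_1$, listing $p_2$ first. In both cases at most four vertices are deleted.

Next let $\mu'(W)$ be the number of lattice edges which meet $W$. We show that $5k\leq\mu'(W)$. In a minimal counterexample no set $N[u]$ frees five edges, by the argument of Lemma~\ref{lem:minimal}.a). But $N[u]$ frees the three edges at $u$, and $3-\deg v$ further edges for each neighbour $v\in W$ of $u$. So there is no vertex of degree $1$, and no vertex has two neighbours of degree $2$. The last condition fails at $p_3$ if $p_4\in W$, and at $p_2$ otherwise.

Since $\mu'(W)\leq\frac32|W^+|$, Lemma~\ref{lem:torus} applies with $\alpha=1/4$ and $\beta=3/10$.
\end{proof}

\section{An example: matching complexes of grids}
\label{sect:example}

\begin{proof}[Proof of Proposition \ref{prop:matching}]
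We index grid vertices by (row, column). Let $R$ be the boundary $8$-cycle of $P_2\times P_4$. The complex $M(R)=\ind(C_8)\simeq S^2$ has ten maximal faces. Two of them are disjoint tetrahedra. The other eight are triangles, which are permuted transitively by the rotations of $R$.

A nontrivial $2$-cycle cannot be supported in the tetrahedra. After a rotation we therefore obtain a $2$-cycle $z$ which contains the matching
$$\sigma=\{(1,2)(1,3),\ (1,4)(2,4),\ (2,1)(2,2)\}.$$
This matching misses only the vertices $(1,1)$ and $(2,3)$.

For a), tile the grid with $mn$ translates of $P_2\times P_4$ and take the join of the corresponding copies of $z$. It contains the union of the copies of $\sigma$, which has $3mn$ edges. No two uncovered vertices are adjacent, so this matching is maximal and Lemma~\ref{lem:facet} applies. On the other hand, an induced matching with $k$ edges in the line graph consists of $k$ disjoint three-vertex paths in the grid. Hence it has $3k\leq8mn$.

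For b), place three copies of $z$ in the first two rows. Divide the third row into four paths with three vertices. For each path take the $0$-cycle given by the difference of its two edges. The join of these seven cycles contains the matching with $13$ edges which misses exactly
$$(1,1),\ (1,5),\ (1,9),\quad (2,3),\ (2,7),\ (2,11),\quad (3,1),\ (3,4),\ (3,9),\ (3,12).$$
These vertices are pairwise non-adjacent, so Lemma~\ref{lem:facet} applies again.
\end{proof}

\end{document}
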